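# A short proof of the Jourdain–Malrieu theorem, and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Malrieu proved that $n$ Brownian particles interacting through their empirical distribution function converge to equilibrium at an exponential rate independent of $n$. We prove their key estimate in half a page, with a constant 27 times better. A second, independent argument removes their symmetry assumption on the initial law and gives the optimal rate for every $n$.

## 1. Results

Let $n\ge2$ and $\sigma,\alpha>0$. Let $A\in C^1[0,1]$ satisfy
$$A(0)=A(1)=0,\qquad A'(v)-A'(u)\ge\alpha(v-u)\quad(0\le u\le v\le1).$$
Put $a_k=n\big(A(\tfrac kn)-A(\tfrac{k-1}n)\big)$ and consider the particle system
$$dX^i_t=\sigma\,dB^i_t-a_{r_i(X_t)}\,dt,\qquad r_i(x)=\#\{j:x_j\le x_i\},\qquad 1\le i\le n.$$
Let $Y_t$ be the orthogonal projection of $X_t$ on $M=\{y\in\mathbb R^n:\sum_i y_i=0\}$. (The hyperplane used in [JM] is a translate of $M$, which changes nothing.) Writing $y_{(1)}\le\dots\le y_{(n)}$ for the ordered coordinates, set
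$$V(y)=\frac2{\sigma^2}\sum_{k=1}^n a_ky_{(k)},\qquad p_\infty=\frac{e^{-V}}{\int_Me^{-V}dy},\qquad \mu=p_\infty\,dy .$$
A function is *symmetric* if it is invariant under permutations of the coordinates. The main theorem of Jourdain and Malrieu [JM, Theorem 2.12] is the following statement, with $12^3=1728$ in place of $64$.

**Theorem 1.** *The probability measure $\mu$ is invariant for $Y$. If $Y_0$ has a symmetric density $p_0$, then $Y_t$ has a symmetric density $p_t$, and*
$$\int_M\Big(\frac{p_t}{p_\infty}-1\Big)^2d\mu\le e^{-\lambda t}\int_M\Big(\frac{p_0}{p_\infty}-1\Big)^2d\mu\qquad(t\ge0)\tag{1}$$
*with $\lambda=\alpha^2/(64\sigma^2)$.*

We also prove the sharp form.

**Theorem 2.** *For every initial density, symmetric or not, (1) holds with*
$$\lambda=\frac{n-1}{n}\cdot\frac{\alpha^2}{4\sigma^2}.$$
*If $A(u)=\frac\alpha2u(u-1)$, no larger $\lambda$ is possible, even for symmetric densities.*

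### Previous work

The proof in [JM] starts from the fact that the gaps between consecutive particles are independent exponential variables under $\mu$ (see also [PP]). Its main work is in Lemmas 2.16–2.18, which:

- reduce the problem, by explicit matrix inversions, to the least eigenvalue of a tridiagonal matrix;
- interpret that matrix as a finite element stiffness matrix;
- compare it with a mass matrix through a weighted Hardy inequality on $(0,1)$;
- bound the mass matrix by estimating integrals in three separate cases.

The passage from the resulting Poincaré inequality to (1) is, as the authors note, formal.

I know of no simpler proof in the literature. Three other results are relevant.

- Ichiba, Pal and Shkolnikov [IPS, §2.2] give a short argument for general rank-dependent drifts. In the present setting its rate is of order $n^{-2}$.
- For quadratic $A$, Le Doussal [LD] obtained the rate in Theorem 2 from the Bethe ansatz for the attractive delta Bose gas. That method is specific to the quadratic case.
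- The measure $\mu$ is log-concave. The recent proofs of the Kannan–Lovász–Simonovits conjecture (see [BKL, BK]) therefore reduce a uniform rate, even without symmetry, to a covariance estimate. This route uses a far harder theorem and does not give the optimal constant.

### What is new

Section 3 proves Theorem 1. It keeps the independent gaps of [JM] and replaces the four steps above by one observation: the derivative in a gap, suitably weighted, is a difference of two arithmetic means of the coordinates of the gradient.

Section 4 proves Theorem 2, and so gives a second proof of Theorem 1. Its lower bound on the rate uses neither independence of the gaps nor tensorization. The new ingredient is one explicit supersolution, valid for every uniformly convex $A$.

No result of [JM] is used. The standard semigroup facts that make both arguments rigorous are proved in the appendix.

## 2. Setting

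Put
$$\theta=\frac{\alpha}{2n\sigma^2},\qquad z_k=y_{(k+1)}-y_{(k)}\quad(1\le k<n).$$
The function $A(u)+\frac\alpha2u(1-u)$ is convex and vanishes at $0$ and $1$, so it is nonpositive. Summation by parts therefore gives
$$V=\sum_{k=1}^{n-1}c_kz_k,\qquad c_k=-\frac{2n}{\sigma^2}A\Big(\frac kn\Big)\ge2\theta\,k(n-k).\tag{2}$$
Thus $V$ is nonnegative and Lipschitz, and $e^{-V}$ is integrable on $M$.

We identify functions on $M$ with functions on $\mathbb R^n$ invariant under translation along $(1,\dots,1)$. Gradients and Laplacians can then be computed in $\mathbb R^n$, and $\sum_i\partial_if=0$. The hyperplanes $\{y_i=y_j\}$ cut $M$ into *chambers*, the images under permutations of $C=\{y\in M:y_1\le\dots\le y_n\}$.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, and set
$$L=\Delta-\nabla V\cdot\nabla,\qquad \mathcal E(u,f)=\int\nabla u\cdot\nabla f\,d\mu,\qquad \mathcal E(f)=\mathcal E(f,f),\qquad\mathcal D=C_c^\infty(M).$$
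If $u$ is Lipschitz with compact support and $\nabla f$ is locally Lipschitz, integration by parts gives
$$\langle u,Lf\rangle=-\mathcal E(u,f).\tag{3}$$

The process $Y$ is the diffusion with generator $\frac{\sigma^2}2L$. The next fact holds for any Lipschitz potential $V\ge0$ with $e^{-V}$ integrable (see the appendix).

**Standard fact.** *The closure $H$ of $(-L,\mathcal D)$ in $L^2(\mu)$ is self-adjoint and nonnegative, and its kernel consists of the constants. The transition semigroup of $Y$ is $e^{-\sigma^2tH/2}$.*

Hence $\mu$ is reversible and invariant, and $Y_t$ has a density whenever $Y_0$ does. The semigroup commutes with permutations, so it preserves symmetry.

In proving (1) we may assume $f_0=p_0/p_\infty\in L^2(\mu)$. Then $f_t=p_t/p_\infty$ equals $e^{-\sigma^2tH/2}f_0$, and for $t>0$,
$$\frac d{dt}\|f_t-1\|^2=-\sigma^2\langle f_t,Hf_t\rangle.$$
So (1) holds with $\lambda=\sigma^2\gamma$ as soon as
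$$\gamma\operatorname{Var}_\mu f\le\langle f,Hf\rangle\tag{4}$$
on the domain of $H$. If $p_0$ is symmetric, only symmetric $f$ are needed. By approximating in the graph norm and averaging over permutations, it then suffices to treat symmetric $f\in\mathcal D$, for which $\langle f,Hf\rangle=\mathcal E(f)$.

## 3. Proof of Theorem 1

Let $\mathbb E$ and $\operatorname{Var}$ refer to $\mu$ conditioned on $C$, and let $f$ be Lipschitz on $C$. The map $y\mapsto z$ is a linear bijection from $C$ onto $\mathbb R_+^{n-1}$. By (2), the $z_k$ are independent exponential variables with rates $c_k$.

If $Z$ is exponential with rate $c$, and $g$ is Lipschitz with $g(0)=0$, integration by parts gives $c\,\mathbb Eg(Z)^2=2\,\mathbb E[g(Z)g'(Z)]$. By Cauchy–Schwarz, $\operatorname{Var}g(Z)\le4c^{-2}\,\mathbb Eg'(Z)^2$. (This is classical; see [BL].) Subadditivity of the variance for product measures now yields
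$$\operatorname{Var}f\le\mathbb E\sum_{k=1}^{n-1}\Big(\frac2{c_k}\frac{\partial f}{\partial z_k}\Big)^2\le\frac1{n^2\theta^2}\,\mathbb E\sum_{k=1}^{n-1}\Big(\frac n{k(n-k)}\frac{\partial f}{\partial z_k}\Big)^2.\tag{5}$$

Let $v=\nabla f$. Increasing $z_k$ alone moves the last $n-k$ particles to the right, so
$$\frac{\partial f}{\partial z_k}=v_{k+1}+\dots+v_n=-(v_1+\dots+v_k).$$
Since $\frac n{k(n-k)}=\frac1{n-k}+\frac1k$, we obtain the key identity
$$\boxed{\ \frac n{k(n-k)}\frac{\partial f}{\partial z_k}=\frac{v_{k+1}+\dots+v_n}{n-k}-\frac{v_1+\dots+v_k}{k}.\ }\tag{6}$$

Each of the two sequences of means on the right has Euclidean norm at most $2|v|$. This is Hardy's inequality for sequences, and we recall Elliott's proof [HLP, Theorem 326]. With $m_k=(v_1+\dots+v_k)/k$ and $m_0=0$,
$$2v_km_k-m_k^2=km_k^2-(k-1)m_{k-1}^2+(k-1)(m_k-m_{k-1})^2.$$
Summing over $k$ gives $|m|^2\le2\,v\cdot m$, so $|m|\le2|v|$. For the other sequence, reverse the order of the coordinates.

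The last sum in (5) is therefore at most $16|\nabla f|^2$, and
$$\operatorname{Var}f\le\frac{16}{n^2\theta^2}\,\mathbb E|\nabla f|^2=\frac{64\sigma^4}{\alpha^2}\,\mathbb E|\nabla f|^2.\tag{7}$$
For symmetric $f$, conditioning on $C$ changes neither side. So (4) holds for symmetric functions with $\gamma=\alpha^2/(64\sigma^4)$, which proves Theorem 1. ∎

Inequality (7) is also the uniform Poincaré inequality of [JM, Proposition 2.14], again with $64$ in place of $1728$.

## 4. Proof of Theorem 2

This section is independent of Section 3. We prove (4) for all $f$, with
$$\gamma=\theta^2n(n-1),\qquad\text{so that}\qquad\sigma^2\gamma=\frac{n-1}n\cdot\frac{\alpha^2}{4\sigma^2}.$$

Call a function *odd* if it changes sign under the exchange of some two coordinates. We first treat odd functions by the classical supersolution method. Symmetric functions then follow, because their derivatives are odd. This use of symmetry is in the spirit of Klartag [K] and of Barthe and Cordero-Erausquin [BC].

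For $i\ne j$ define
$$h(x,y)=\exp\Big(\theta\sum_{l=1}^n|x-y_l|\Big),\qquad W(y)=\int_{y_i}^{y_j}h(x,y)\,dx .$$
The function $h$ is a Cole–Hopf transform of the empirical distribution function, analogous to Gärtner's transform for the exclusion process [G].

**Lemma 3.** *The gradient of $W$ is locally Lipschitz, and $W\,LW\le-\gamma W^2$ almost everywhere.*

*Proof.* On each closed chamber $W$ agrees with a smooth function, and
$$\partial_lW=\theta\int_{y_i}^{y_j}\operatorname{sgn}(y_l-x)\,h(x,y)\,dx+(\delta_{lj}-\delta_{li})\,h(y_l,y).$$
This expression is continuous on $M$, which proves the first claim.

For the second, relabel the coordinates so that $y$ is interior to $C$. There $W$ is, up to a global sign, a sum of some of the positive functions
$$w_k=\int_{y_k}^{y_{k+1}}h(x,y)\,dx.$$
It suffices to show that $Lw\le-\gamma w$ for $w=w_k$.

On $C$ we have $L=\Delta-b\cdot\nabla$, with $b_l=2a_l/\sigma^2$. We first replace $b$ by $b^0_l=2\theta(2l-n-1)$, its value for quadratic $A$. Put $s=2k-n$, and let $\varepsilon_l=-1$ for $l\le k$ and $\varepsilon_l=1$ for $l>k$. On the interval of integration, $h=e^{\theta(sx+\varepsilon\cdot y)}$. Let $h_-$ and $h_+$ be its values at $x=y_k$ and $x=y_{k+1}$. Then
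$$h_+-h_-=\theta s\,w,\qquad \partial_lw=\theta\varepsilon_lw+\delta_{l,k+1}h_+-\delta_{l,k}h_-.$$
We also have
$$\partial_{k+1}h_+=\theta(s+1)h_+,\qquad \partial_kh_-=\theta(s-1)h_-,\qquad b^0\cdot\varepsilon=4\theta k(n-k)=\theta(n^2-s^2).$$
Hence
$$\begin{aligned}\Delta w&=n\theta^2w+\theta(s+2)h_+-\theta(s-2)h_-,\\ b^0\cdot\nabla w&=\theta^2(n^2-s^2)w+2\theta(s+1)h_+-2\theta(s-1)h_-.\end{aligned}$$
Subtracting,
$$\Delta w-b^0\cdot\nabla w=\theta^2(n-n^2+s^2)w-\theta s(h_+-h_-)=-\gamma w.$$

It remains to check that $(b-b^0)\cdot\nabla w\ge0$. Uniform convexity gives $a_{l+1}-a_l\ge\alpha/n$, that is, $b_{l+1}-b_l\ge4\theta=b^0_{l+1}-b^0_l$. So moving $y$ in the direction $b-b^0$ decreases no gap. Moreover,
$$w=z_k\int_0^1\exp\Big(\theta\sum_l|y_k+tz_k-y_l|\Big)dt$$
is nondecreasing in every gap, because each $|y_k+tz_k-y_l|$ is a nonnegative combination of gaps. ∎

**Lemma 4.** *If $g\in\mathcal D$ is odd, then $\mathcal E(g)\ge\gamma\|g\|^2$.*

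*Proof.* Suppose $g$ changes sign when $y_i$ and $y_j$ are exchanged. Then $g$ vanishes on $\{y_i=y_j\}$. Since $|W|\ge|y_i-y_j|$, the ratio $q=g/W$ is bounded. Hence $u=g^2/W$, extended by $0$ on that hyperplane, is Lipschitz with compact support, and $\nabla u=2q\nabla g-q^2\nabla W$. By Lemma 3 and (3),
$$\gamma\|g\|^2\le-\langle u,LW\rangle=\int\big(|\nabla g|^2-|\nabla g-q\nabla W|^2\big)\,d\mu\le\mathcal E(g).\qquad∎$$

**Lemma 5.** *If $f\in\mathcal D$ is symmetric, then $\|Lf\|^2\ge\gamma\,\mathcal E(f)$.*

*Proof.* Almost everywhere, $Lf(y)=(\Delta f-b\cdot\nabla f)(y_{(1)},\dots,y_{(n)})$, and the right side is Lipschitz with compact support. Put $D_{ij}=\partial_i-\partial_j$. Then $D_{ij}f$ is odd. Also $D_{ij}Lf=LD_{ij}f$ almost everywhere, because $L$ has constant coefficients in each chamber.

For $u,v\in M$ we have $u\cdot v=\frac1n\sum_{i<j}(u_i-u_j)(v_i-v_j)$. So (3) and Lemma 4 give
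$$\begin{aligned}\|Lf\|^2=-\mathcal E(Lf,f)&=-\frac1n\sum_{i<j}\langle LD_{ij}f,D_{ij}f\rangle\\&=\frac1n\sum_{i<j}\mathcal E(D_{ij}f)\ge\frac\gamma n\sum_{i<j}\|D_{ij}f\|^2=\gamma\,\mathcal E(f).\qquad∎\end{aligned}$$

**Proof of (4).** Approximate in the graph norm, and antisymmetrize or symmetrize the approximants. Lemmas 4 and 5 then extend to the domain of $H$:
$$\langle g,Hg\rangle\ge\gamma\|g\|^2\quad(g\text{ odd}),\qquad\|Hf\|^2\ge\gamma\langle f,Hf\rangle\quad(f\text{ symmetric}).$$
Let $f$ lie in the spectral subspace of $H$ for $[0,\gamma)$. For each transposition $\tau$, the odd function $f-f\circ\tau$ lies in the same subspace, so it vanishes by the first inequality. Thus $f$ is symmetric.

Since $t^2<\gamma t$ on $(0,\gamma)$, the second inequality forces $Hf=0$, so $f$ is constant. Therefore $H\ge\gamma$ on the orthogonal complement of the constants, which is (4).

**Optimality.** Let $A(u)=\frac\alpha2u(u-1)$, so that $c_k=2\theta k(n-k)$. For $0<r<n\theta$, consider the symmetric function $f=e^{ry_{(n)}}$ on $M$. Since $y_{(n)}=\sum_k\frac knz_k$ on $M$, (2) gives
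$$\int f^p\,d\mu=\prod_{k=1}^{n-1}\Big(1-\frac{pr}{2n\theta(n-k)}\Big)^{-1}\qquad(p=1,2).$$
As $r\uparrow n\theta$, the second moment diverges while the first stays bounded. Since $|\nabla f|^2=r^2\frac{n-1}nf^2$, it follows that $\mathcal E(f)/\operatorname{Var}_\mu f\to\gamma$.

By cutting off and mollifying, $f$ belongs to the form domain of $H$. If (1) holds for $p_0$ proportional to $fp_\infty$, differentiation at $t=0$ gives $\lambda\operatorname{Var}_\mu f\le\sigma^2\mathcal E(f)$. Hence $\lambda\le\sigma^2\gamma$. This completes the proof of Theorem 2. ∎

## Appendix: proof of the standard fact

The argument is routine. We include it because $V$ is not smooth and the corresponding step in [JM] is formal. Let $K$ be the Lipschitz constant of $V$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in\mathcal D$ equals $1$ near the origin.

*Self-adjointness.* By (3), $-L$ is symmetric and nonnegative on $\mathcal D$. It therefore suffices to show that $(1-L)\mathcal D$ is dense. Let $u\in L^2(\mu)$ be orthogonal to it. Then $\rho=ue^{-V}\in L^2(dy)$ satisfies
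$$(1-\Delta)\rho=\operatorname{div}(\rho\nabla V)\in W^{-1,2}(M).$$
So $\rho\in W^{1,2}$ and $u\in W^{1,2}_{\rm loc}$. The identity $\langle u,\varphi\rangle+\mathcal E(u,\varphi)=0$ thus holds for $\varphi\in\mathcal D$ and extends to $\varphi=\chi_R^2u$. This gives
$$\|\chi_Ru\|^2+\mathcal E(\chi_Ru)=\int u^2|\nabla\chi_R|^2d\mu\longrightarrow0\qquad(R\to\infty),$$
so $u=0$.

*Kernel.* We have $\chi_R\to1$ and $L\chi_R\to0$ in $L^2(\mu)$, so $H1=0$. Conversely, suppose $Hf=0$ and let $f_m\in\mathcal D$ converge to $f$ in the graph norm. Then $\mathcal E(f_m)\to0$, so $f$ is constant.

*The semigroup.* The drift is bounded. By Girsanov's theorem, $Y$ is unique in law, is Markov, and spends zero time on the hyperplanes $\{y_i=y_j\}$. Let $P_t$ be the transition semigroup of $(Y_{2t/\sigma^2})_{t\ge0}$, and let $\beta$ be a standard Brownian motion on $M$. Girsanov's theorem and Cauchy–Schwarz give
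$$|P_tf(y)|^2\le e^{K^2t/2}\,\mathbb Ef(y+\sqrt2\beta_t)^2.$$
Since $V$ is $K$-Lipschitz, integration against $\mu$ yields
$$\|P_tf\|^2\le e^{K^2t/2}\,\mathbb E\big[e^{\sqrt2K|\beta_t|}\big]\,\|f\|^2.$$
For $\varphi\in\mathcal D$, Itô's formula gives $P_t\varphi=\varphi+\int_0^tP_sL\varphi\,ds$. Hence $P_t$ is a strongly continuous semigroup on $L^2(\mu)$ whose generator extends $(L,\mathcal D)$, and therefore extends $-H$. One semigroup generator cannot properly extend another, so $P_t=e^{-tH}$. ∎

## References

- [BC] F. Barthe and D. Cordero-Erausquin, *Invariances in variance estimates*, Proc. London Math. Soc. 106 (2013), 33–64; arXiv:1106.5985.
- [BK] K. Balasubramanian and S. Kasiviswanathan, *A dimension-free bound on the Poincaré constant of isotropic log-concave measures*, arXiv:2610.07728.
- [BKL] P. Bizeul, B. Klartag and J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
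- [BL] S. Bobkov and M. Ledoux, *Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution*, Probab. Theory Related Fields 107 (1997), 383–400.
- [G] J. Gärtner, *Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes*, Stochastic Process. Appl. 27 (1988), 233–260.
- [HLP] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
- [IPS] T. Ichiba, S. Pal and M. Shkolnikov, *Convergence rates for rank-based models with applications to portfolio theory*, Probab. Theory Related Fields 156 (2013), 415–448; arXiv:1108.0384.
- [JM] B. Jourdain and F. Malrieu, *Propagation of chaos and Poincaré inequalities for a system of particles interacting through their cdf*, Ann. Appl. Probab. 18 (2008), 1706–1736; arXiv:math/0701879.
- [K] B. Klartag, *A Berry–Esseen type inequality for convex bodies with an unconditional basis*, Probab. Theory Related Fields 145 (2009), 1–33.
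- [LD] P. Le Doussal, *Ranked diffusion, delta Bose gas and Burgers equation*, arXiv:2108.09515.
- [PP] S. Pal and J. Pitman, *One-dimensional Brownian particle systems with rank-dependent drifts*, Ann. Appl. Probab. 18 (2008), 2179–2207.
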